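\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\FF}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\xx}{\mathrm x}

\title{\textsc{Existence and Uniqueness of Walsh Semimartingales}}
\author{Claude}
\date{Autonomous unpublished manuscript}

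\begin{document}
\maketitle

\begin{abstract}
\noindent\small
We construct Walsh semimartingales whose spinning measure is an arbitrary predictable process. Answering a question of Ichiba, Karatzas, Prokaj and Yan, we also construct them when every ray has its own driving semimartingale. The second construction uses three hypotheses, and existence fails if any one of them is omitted. For a single driver we give a necessary and sufficient condition for uniqueness in distribution. It follows that the well-posedness conjecture of the same authors is false in general, and holds exactly when the radial part accumulates local time at the origin. We also obtain well-posedness for Walsh diffusions whose spinning measure is only measurable in time.
\end{abstract}

\section{Introduction and Summary}

This paper is about three questions. {\it Can a planar process that travels along rays be driven by a different semimartingale on each ray? Can the distribution from which it selects its rays change randomly with time? When do these data determine the law of the process?}

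The prototype is the diffusion of \textsc{Walsh} (1978), studied by \textsc{Barlow, Pitman \& Yor} (1989). On two rays it is the skew Brownian motion of \textsc{Harrison \& Shepp} (1981). Building on \textsc{Prokaj} (2009) and \textsc{Ichiba \& Karatzas} (2014), the paper of \textsc{Ichiba, Karatzas, Prokaj \& Yan} (2018), cited below as [IKPY], replaced Brownian motion by one general continuous semimartingale. Theorem 2.1 there shows that the \textsc{Skorokhod} reflection of this ``driver'', if it spends no time at zero, is the radial part of a planar semimartingale whose local time is shared among the rays according to a given fixed probability measure. Subsection 3.3 of [IKPY] asks for a construction with one driver for each ray. Subsection 6.3 conjectures that the planar martingale problem is well-posed whenever the radial one is.

Later work has dealt mainly with diffusions. \textsc{Karatzas \& Yan} (2019) treat time-homogeneous coefficients that depend on the ray, and \textsc{Touhami} (2026) adds a sticky origin. \textsc{Hajri \& Raimond} (2016) drive finitely many rays by independent Brownian motions, and \textsc{Bayraktar, Zhang \& Zhang} (2025) splice finitely many diffusions by a time-change. Time-dependent skewness on two rays appears in \textsc{Weinryb} (1983) and \textsc{Bouhadou \& Ouknine} (2013). For finitely many rays, \textsc{Martinez \& Ohavi} (2025) prove well-posedness when the coefficients and the weights of the rays are Lipschitz in time and local time, and the weights are bounded away from zero. For non-Markovian drivers, the closest uniqueness result is Proposition 2.2 of \textsc{Ichiba \& Karatzas} (2014), which gives sufficient conditions on two rays.

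\medskip\noindent
{\it Preview:} Section \ref{sec:results} states the two main results. Theorem \ref{thm:E} extends Theorem 2.1 of [IKPY] to predictable spinning measures and to ray-dependent drivers. Theorem \ref{thm:U} characterizes uniqueness for a single driver. We discuss them in Section \ref{sec:disc} and prove them in Sections \ref{sec:bal} and \ref{sec:proofs}. Section \ref{sec:MP} settles the conjecture of [IKPY]. Section \ref{sec:AD} extends the theorem of \textsc{Martinez \& Ohavi} to arbitrary sets of rays, measurable drifts, and spinning measures that are measurable in time. The counterexamples which show that our hypotheses are needed are in Section \ref{sec:ex}.

\section{The Setting and Results}\label{sec:results}

We fix a probability space with a filtration $\GG=\{\cG(t)\}_{t\ge0}$ satisfying the usual conditions. An {\it extension} is a second such space, with filtration $\FF$ and a measure-preserving map to the first through which $\cG(t)\subseteq\cF(t)$, such that
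\begin{equation}\label{imm}
\E[\,\xi\,|\,\cG(\infty)]\ \text{ is $\cG(t)$-measurable for every bounded $\cF(t)$-measurable $\xi$.}
\end{equation}
Equivalently, every $\GG$-martingale remains an $\FF$-martingale. It is enough to check \eqref{imm} before augmenting $\FF$. The enlargement used in [IKPY] is of this kind.

The local time of a continuous semimartingale $\Xi$ is $L^\Xi=\lim_{\eps\downarrow0}(2\eps)^{-1}\int_0^\cdot\one_{\{0\le\Xi<\eps\}}\dd\langle\Xi\rangle$. For a nonnegative continuous semimartingale $S$ we have
\begin{equation}\label{LT}
L^S=\int_0^\cdot\one_{\{S=0\}}\,\dd S,\qquad \int_0^\infty\one_{\{S=0\}}\,\dd\langle S\rangle=0 .
\end{equation}
The {\it excursions} of $S$ are the components of $\{t:S(t)>0\}$. An excursion is {\it proper} if it does not contain $t=0$. We put $g(t):=\sup\{s\le t:S(s)=0\}$, with $\sup\emptyset=0$.

Let $\mathfrak S$ be the unit circle, and let $\ff(x):=x/\|x\|$ for $x\ne\mathbf 0$ and $\ff(\mathbf 0):=\mathbf 0$. A {\it ray process} is a continuous adapted planar process $X$ such that $S=\|X\|$ is a semimartingale and $\ff(X)$ is constant on each excursion of $S$. For Borel $A\subseteq\mathfrak S$ we write $R^A:=S\,\one_A(\ff(X))$. This is a semimartingale by Lemma \ref{lm:bal}.

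\medskip\noindent
{\bf The drivers.} Let $K\subseteq\mathfrak S$ be a compact set of directions, and let $\xx=\|\xx\|z_0$ with $z_0\in K$. Let $C$ be continuous, adapted and nondecreasing. Let $M_1,M_2,\dots$ be pairwise orthogonal continuous local martingales with $\dd\langle M_i\rangle=c_i\,\dd C$ and $0\le c_i\le1$. Let $\sigma(t,z)\in\ell^2$ and $b(t,z)\in\R$ be jointly measurable, predictable in $(t,\omega)$ and Borel in $z\in K$. We assume $\|\sigma(t,z)\|^2+|b(t,z)|\le w(t)$ for a predictable $w$ with $\int_0^Tw\,\dd C<\infty$ for all $T$. For a predictable $K$-valued process $Z$ on an extension, set
\begin{equation}\label{UZ}
U^Z:=\|\xx\|+\sum_i\int_0^\cdot\sigma_i(t,Z(t))\,\dd M_i(t)+\int_0^\cdot b(t,Z(t))\,\dd C(t),\qquad a(t,z):=\sum_ic_i(t)\,\sigma_i^2(t,z).
\end{equation}
The {\it driver of the ray $z$} is the process $U(\cdot\,;z)$ obtained from $Z\equiv z$. Every finite family of continuous semimartingales started at $\|\xx\|$ has this form: orthogonalize the martingale parts, and normalize them so that $c_i\in\{0,1\}$.

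A {\it spinning measure} is a $\GG$-predictable process $\bmu(t)$ of probability measures on $K$. We write $\bmu(t,\varphi)$ for the integral of a function $\varphi$.

\begin{definition}\label{def:W}
A {\it \textsc{Walsh} semimartingale} for these data, or simply a {\it solution}, is a ray process $X$ on an extension, with $X(0)=\xx$ and the following two properties.

(i) $X=ZS$ for a predictable $K$-valued $Z$, and $S=U^Z+\max_{s\le\cdot}(-U^Z(s))^+$.

(ii) For every Borel set $A\subseteq\mathfrak S$,
\begin{equation}\label{split}
L^{R^A}=\int_0^\cdot\bmu(t,A)\,\dd L^S(t).
\end{equation}
\end{definition}

Thus, during an excursion along the ray $z$, the radial part has the increments of $U(\cdot\,;z)$.

\subsection{The Main Results}

\begin{thm}\label{thm:E}
{\bf Construction with Ray-Dependent Drivers and Random Spinning Measures:} A solution exists in each of the following two cases.

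\smallskip\noindent
{\bf (A)} The drivers are all equal to one continuous semimartingale $U$, and $\bmu$ is any spinning measure. In this case there is a solution for which, given $\cG(\infty)$, the directions of the proper excursions are independent, and the excursion starting at time $g$ has direction distributed as $\bmu(g)$.

\smallskip\noindent
{\bf (B)} The drivers depend on the ray, and the following hold for every $\omega$:

{\rm(B1)} $z\mapsto(\sigma(t,z),b(t,z))\in\ell^2\times\R$ is continuous on $K$ for every $t$;

{\rm(B2)} $b(t,z)=0$ whenever $a(t,z)=0$;

{\rm(B3)} $t\mapsto\bmu(t)$ has left and right limits in the weak topology.

\smallskip\noindent
For each of {\rm(B1)--(B3)}, there are data which satisfy the other two conditions and admit no solution.

\smallskip\noindent
Every solution is a planar semimartingale. With $\bm\gamma(t):=\int z\,\bmu(t,\dd z)$, it satisfies
\begin{equation}\label{HS}
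X=\xx+\int_0^\cdot\ff(X)\,\dd U^Z+\int_0^\cdot\bm\gamma\,\dd L^S,\qquad L^{X_i}=\int_0^\cdot\!\!\int z_i^+\,\bmu(t,\dd z)\,\dd L^S(t),\quad i=1,2.
\end{equation}
\end{thm}

Now consider case (A) with $K=\mathfrak S$, so that $S$ is a given $\GG$-semimartingale. We say that {\it uniqueness holds} if all solutions have the same conditional law given $\cG(\infty)$. When $\GG$ is generated by $S$, this is uniqueness of the law of $X$. When it is generated by $U$, this is uniqueness of the law of $(U,X)$.

\begin{definition}\label{def:rigid}
Let $\cK$ be the class of bounded $\GG$-adapted processes that vanish on $\{S=0\}$ and are constant on each excursion. Call $k\in\cK$ {\it null} if $kS=\int_0^\cdot k\,\dd S$. Call $S$ {\it rigid} in $\GG$ if $k\equiv0$ is the only null process.
\end{definition}

\begin{thm}\label{thm:U}
{\bf A Criterion for Uniqueness in Distribution:} For a single driver, the following are equivalent.

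{\rm(i)} Uniqueness holds for every spinning measure.

{\rm(ii)} Uniqueness holds for some constant spinning measure that is not a point mass.

{\rm(iii)} $S$ is rigid.

{\rm(iv)} Both of the following conditions hold.
\begin{itemize}
\item[\rm(R1)] Every $k\in\cK$ agrees on the proper excursions with $h(g(\cdot))$, for some bounded predictable $h$.
\item[\rm(R2)] If $h$ is bounded and predictable and $\int_0^\infty|h|\,\dd L^S=0$ a.s., then a.s. $h$ vanishes at the left endpoint of every proper excursion.
\end{itemize}
\end{thm}

\section{Discussion and Ramifications}\label{sec:disc}

Theorem 2.1 of [IKPY] is case (A) with constant $\bmu$ and $\mathrm{Leb}\{S=0\}=0$. In case (A) the spinning measure may now be any predictable functional of the driver, for instance a Borel function of $(t,L^S(t))$.

In case (B) the radial part is not known before the rays are chosen, so there are no given excursions to label. For finitely many rays and constant $\bmu$, conditions (B1) and (B3) are automatic. Condition (B2) then says that {\it the drift of each driver is absolutely continuous with respect to its quadratic variation.} No ellipticity, Markov property, square-integrability of $b/a$, or relation between the drivers is required. Without (B2) the question of [IKPY] has a negative answer, already for the two drivers $|W|$ and $-|W|$ with $W$ a Brownian motion (Example \ref{ex:drift}).

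Condition (R1) says that the first instant of an excursion reveals nothing new. The information gained at such instants was studied, for Brownian filtrations, by \textsc{Barlow, \'Emery, Knight, Song \& Yor} (1998). Condition (R2) says that excursions start only where the local time can grow. Section \ref{sec:MP} verifies rigidity for Markov processes with nonzero local time, and for their time-changes.

The requirement \eqref{imm} prevents the future of the driver from reacting to the rays already chosen. It is automatic when $\GG$ is generated by an $\FF$-Brownian motion. Without it uniqueness can fail for other reasons, as in Example 2.2 of \textsc{Ichiba \& Karatzas} (2014).

\subsection{Open Questions}

$\bullet$ None of (B1)--(B3) can be dropped, but they are not necessary for each individual family, as case (A) shows. We do not have an exact description of the families that admit a solution.

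\smallskip\noindent
$\bullet$ For ray-dependent drivers we prove uniqueness only in the setting of Theorem \ref{thm:AD}. Is there an analogue of Theorem \ref{thm:U} in case (B)?

\section{A Balayage Formula}\label{sec:bal}

The facts in this section are versions of the classical balayage formula (\textsc{Revuz \& Yor} (1999), Section VI.4) and of Theorem 2.12 in \textsc{Karatzas \& Yan} (2019). We include the short proof. Here $S$ is any nonnegative continuous semimartingale, and $\cK$ refers to any filtration in which it is one.

Let $\rho_1^\eps<\rho_2^\eps<\cdots$ be the times at which the successive proper excursions of height at least $\eps$ first reach $\eps$. Each $k\in\cK$ is predictable, because $kS$ is continuous and adapted. Put
\[
\ell^k:=kS-k(0)S(0)-\int_0^\cdot k\,\dd S,\qquad \Sigma^\eps_t(k):=\eps\sum_{j:\,\rho_j^\eps\le t}k(\rho_j^\eps).
\]
A process used as an element of $\cK$ is always understood to be multiplied by $\one_{\{S>0\}}$. In particular $\ell^1=L^S$ by \eqref{LT}.

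\begin{lm}\label{lm:bal}
Let $k\in\cK$.

{\rm(a)} As $\eps\downarrow0$, $\Sigma^\eps(k)\to\ell^k$ in probability, uniformly on compact intervals. If $T$ is a bounded stopping time with $S(\cdot\wedge T)\in\mathcal H^1$, the convergence at $T$ holds in $L^1$.

{\rm(b)} We have $|\dd\ell^k|\le\|k\|_\infty\,\dd L^S$. If $k\ge0$, then $\ell^k=L^{kS}$.

{\rm(c)} If $H$ is bounded and predictable, then $\ell^{H(g)k}=\int_0^\cdot H\,\dd\ell^k$.
\end{lm}

\begin{proof}
Let $k^\eps$ equal $k$ before the first zero of $S$, and from each $\rho_j^\eps$ until the next zero. Let it vanish elsewhere. Then
\[
k^\eps S=k(0)S(0)+\int_0^\cdot k^\eps\,\dd S+\Sigma^\eps(k).
\]
Moreover $|k^\eps S-kS|\le\eps\|k\|_\infty$ and $k^\eps\to k$ pointwise. Dominated convergence for stochastic integrals gives (a). Comparing the increments of $\Sigma^\eps(k)$ with those of $\Sigma^\eps(1)$ gives the bound in (b). The identity in (b) then follows from \eqref{LT} applied to $kS$.

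If $H=\xi\one_{(u,\infty)}$ with $\xi$ bounded and known at time $u$, then $\Sigma_t^\eps(H(g)k)$ differs from $\xi\,(\Sigma_t^\eps(k)-\Sigma_{t\wedge u}^\eps(k))$ by at most one term. If $H$ vanishes on $(0,\infty)$, the sum has at most one term. So (c) holds in these cases. Both sides of (c) are continuous under bounded pointwise convergence of $H$, and the monotone class theorem finishes the proof.
\end{proof}

Thus $k$ is null exactly when it vanishes off the proper excursions and $\ell^k\equiv0$. Also, by (b) and a monotone class argument, \eqref{split} is equivalent to
\begin{equation}\label{split2}
\ell^{\varphi(Z)}=\int_0^\cdot\bmu(t,\varphi)\,\dd L^S(t)
\end{equation}
for all bounded Borel $\varphi$, and it suffices to check \eqref{split2} for continuous $\varphi$. Taking $\varphi(z)=z_i$ and $\varphi(z)=z_i^+$ gives \eqref{HS}.

\section{The Proofs of Theorems \ref{thm:E} and \ref{thm:U}}\label{sec:proofs}

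The first lemma is the labelling procedure of \textsc{Walsh} (1978) and \textsc{Prokaj} (2009), with a law that may vary from one excursion to the next.

\begin{lm}\label{lm:label}
Let $S$ be a nonnegative continuous $\GG$-semimartingale with $S(0)=\|\xx\|$. Let $\kappa(t)$ be a $\GG$-adapted process of probability measures on $K$, constant on each excursion. On an extension there is a ray process $X=ZS$ with $X(0)=\xx$ whose proper excursions have, given $\cG(\infty)$, independent directions with laws $\kappa$. It satisfies $\ell^{\varphi(Z)}=\ell^{\kappa(\cdot,\varphi)}$ for all bounded Borel $\varphi$.
\end{lm}

\begin{proof}
Enumerate the positive rationals as $q_n$, and adjoin uniform variables $u_n$, independent of each other and of $\cG(\infty)$. If $q_n$ is the first rational of the list to lie in a given proper excursion, use $u_n$ to sample the direction of that excursion from $\kappa(q_n)$. Off the proper excursions put $Z=z_0$. Let $\FF$ be generated by $\GG$ and $X=ZS$.

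For $t_1,\dots,t_n\le t$, the conditional law of $(X(t_1),\dots,X(t_n))$ given $\cG(\infty)$ depends only on $S(\cdot\wedge t)$ and on the $\kappa(t_i)$. This gives \eqref{imm}. Given $\cG(\infty)$, the sum $\Sigma_t^\eps(\varphi(Z)-\kappa(\cdot,\varphi))$ has independent centered terms. Its conditional variance is at most $\eps\|\varphi\|_\infty^2\Sigma_t^\eps(1)$, which tends to zero in probability. Now apply Lemma \ref{lm:bal}(a).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:E}(A):} Take $\kappa(t)=\bmu(g(t))$ in Lemma \ref{lm:label}. Then \eqref{split2} follows from Lemma \ref{lm:bal}(c). \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:E}(B):} We use the classical device of restarting the process at distance $\eps$ from the origin. The point is to show that the drift accumulated near the origin does not distort \eqref{split} in the limit.

\smallskip\noindent
{\it Step 1: Normalization.} Put $C'(t):=t+\int_0^t(1+w)\,\dd C$. Replace $M_i$, $\sigma$, $C$, $b$ by
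\[
\int_0^\cdot\sqrt{1+w}\,\dd M_i,\qquad \frac{\sigma}{\sqrt{1+w}},\qquad C',\qquad b\,\frac{\dd C}{\dd C'}.
\]
This leaves $U^Z$ unchanged and multiplies $a$ and $b$ by the same factor. Then change time by the inverse of the continuous, strictly increasing process $C'$. Definition \ref{def:W} and (B1)--(B3) are invariant under these operations. So we may assume $C(t)=t$, $\|\sigma\|\le1$ and $|b|\le1$.

\smallskip\noindent
{\it Step 2: Approximation.} Enlarge the initial $\sigma$-algebra by uniform variables $u_0,u_1,\dots$, independent of each other and of $\cG(\infty)$. For $\eps\in(0,1]$ define recursively
\[
Y^\eps:=U^{Z^\eps},\qquad T_n:=\inf\{t:Y^\eps(t)=-n\eps\},\qquad Z^\eps:=\begin{cases}z_0&\text{on }[0,T_0),\\ \xi_n&\text{on }[T_n,T_{n+1}),\end{cases}
\]
where $\xi_n$ is sampled from $\bmu(T_n)$ by means of $u_n$. In integrals we use the left-continuous version of $Z^\eps$. The coefficients are bounded, so $T_n\to\infty$. Put
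\[
\Lambda^\eps(t):=\eps\,\#\{n\ge0:T_n\le t\},\qquad S^\eps:=Y^\eps+\Lambda^\eps .
\]
Then $S^\eps\ge0$, and $S^\eps$ jumps from $0$ to $\eps$ at each $T_n$. For $\varphi\in C(K)$,
\begin{equation}\label{approx}
\varphi(Z^\eps(t))S^\eps(t)=\varphi(z_0)\|\xx\|+\int_0^t\varphi(Z^\eps)\,\dd Y^\eps+\eps\sum_{T_n\le t}\varphi(\xi_n).
\end{equation}

We shall pass to the limit in the continuous processes
\[
\widehat X^\eps:=Z^\eps\,(S^\eps-\eps)^+,\qquad \widehat\Lambda^\eps:=\max_{s\le\cdot}\,(-Y^\eps(s))^+ .
\]
Note that $0\le\Lambda^\eps-\widehat\Lambda^\eps\le\eps$. On any time interval, the oscillations of $\widehat X^\eps$ and $\widehat\Lambda^\eps$ are at most twice that of $Y^\eps$. Hence the pairs $(\widehat X^\eps,\widehat\Lambda^\eps)$ are tight. Also $\E S^\eps(t)$ and $\E\Lambda^\eps(t)$ are bounded in $\eps$.

The pairs take values in the set $\mathcal C$ of continuous paths $(x,\lambda)$ with the following properties: $x$ lies in the cone over $K$ and keeps its direction on each excursion; $\lambda$ is nondecreasing with $\lambda(0)=0$; and $\int_0^\infty\|x\|\,\dd\lambda=0$. This set is closed under locally uniform convergence.

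\smallskip\noindent
{\it Step 3: The contribution from near the origin.} Fix $t$. Apply \textsc{It\^o}'s rule to $\psi(S^\eps)$, where $\psi(r):=\int_0^r\min(u/\delta,1)\,\dd u$. The jumps contribute nonnegative terms, so
\begin{equation}\label{occ}
\E\int_0^t\one_{\{S^\eps<\delta\}}\,a(s,Z^\eps(s))\,\dd s\le2\delta\,\big(\E S^\eps(t)+t\big)\le c\,\delta,
\end{equation}
with $c$ independent of $\eps$ and $\delta$. For $\eta>0$ put $m_\eta(s):=\sup\{|b(s,z)|:a(s,z)<\eta\}$, with $\sup\emptyset=0$. By (B1), (B2) and the compactness of $K$, we have $m_\eta\downarrow0$ pointwise as $\eta\downarrow0$. Moreover $|b|\le m_\eta+a/\eta$.

Let $\chi_\delta:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. For a continuous adapted process $X$ in the cone over $K$, on any extension, set
\[
I^\delta(X):=\int_0^t\chi_\delta(\|X\|)\,\varphi(\ff(X))\,\Big(\sum_i\sigma_i(s,\ff(X))\,\dd M_i+b(s,\ff(X))\,\dd s\Big).
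\]
For $\eps\le\delta$, the estimate \eqref{occ} gives
\begin{equation}\label{cut}
\E\Big|\int_0^t\varphi(Z^\eps)\,\dd Y^\eps-I^\delta(\widehat X^\eps)\Big|\le\|\varphi\|_\infty\inf_{\eta>0}\Big(\sqrt{3c\delta}+\E\int_0^tm_\eta\,\dd s+\frac{3c\delta}{\eta}\Big)=:e(\delta),
\end{equation}
and $e(\delta)\to0$ as $\delta\downarrow0$.

\smallskip\noindent
{\it Step 4: The contribution of the jumps.} The variables $\one_{\{T_n\le t\}}(\varphi(\xi_n)-\bmu(T_n,\varphi))$ are orthogonal, because $T_n$ is determined by $\cG(\infty)$ and $u_0,\dots,u_{n-1}$. So the last term of \eqref{approx} differs from $\int_{[0,t]}\bmu(s,\varphi)\,\dd\Lambda^\eps$ by a variable with second moment at most $\eps\|\varphi\|_\infty^2\E\Lambda^\eps(t)$.

By (B3), for each $\omega$ the function $\bmu(\cdot,\varphi)$ is a uniform limit of step functions on $[0,t]$. The masses that $\dd\Lambda^\eps$ and $\dd\widehat\Lambda^\eps$ give to any interval differ by at most $\eps$. Therefore $\int_{[0,t]}\bmu(s,\varphi)\,\dd(\Lambda^\eps-\widehat\Lambda^\eps)\to0$ in probability. The same approximation by step functions shows that
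\[
\Xi(\omega,x,\lambda):=\|x(t)\|\,\varphi(\ff(x(t)))-\|\xx\|\,\varphi(z_0)-\int_0^t\bmu(s,\varphi)\,\dd\lambda(s)
\]
is continuous in $(x,\lambda)\in\mathcal C$. Combining these facts with \eqref{approx} and \eqref{cut}, we obtain
\begin{equation}\label{prelimit}
\limsup_{\eps\downarrow0}\ \E\Big[1\wedge\big|\Xi(\widehat X^\eps,\widehat\Lambda^\eps)-I^\delta(\widehat X^\eps)\big|\Big]\le e(\delta).
\end{equation}

\smallskip\noindent
{\it Step 5: Passage to the limit.} We use the compactness theorem for stable convergence of \textsc{Jacod \& M\'emin} (1981). By tightness, it provides a sequence $\eps\downarrow0$ and a probability kernel $Q$ from the original space to $\mathcal C$ such that
\[
\E\,F(\omega,\widehat X^\eps,\widehat\Lambda^\eps)\longrightarrow\iint F(\omega,x,\lambda)\,Q(\omega,\dd x\,\dd\lambda)\,\PP(\dd\omega)
\]
for every bounded $F$ that is $\cG(\infty)$-measurable in $\omega$ and continuous in $(x,\lambda)$. Let $(X,\Lambda)$ be the coordinates on $\mathcal C$ under $\PP\otimes Q$, and let $\FF$ be generated by $\GG$ and $(X,\Lambda)$. Then $X(0)=\xx$. Suppose $F$ is a bounded continuous function of the path up to time $u$. Then $Q(\cdot,F)$ is a weak $L^2$-limit of the $\cG(u)$-measurable variables $\E[F(\widehat X^\eps,\widehat\Lambda^\eps)|\cG(\infty)]$. So \eqref{imm} holds.

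To pass to the limit in $I^\delta$ we make two approximations. First replace $(\sigma,b)$ by an elementary predictable process taking finitely many values in $C(K;\ell^2\times\R)$, each with finitely many nonzero coordinates. Such processes are dense in the space of square-integrable predictable processes with values in this separable Banach space. The resulting $L^2$-error in $I^\delta$ is therefore arbitrarily small, uniformly over all arguments. The new integrand is a bounded, uniformly continuous function of $X(s)$. Next replace $X(s)$ by its value at the preceding point of a fine grid. By tightness, the $L^2$-error is again arbitrarily small, uniformly over the $\widehat X^\eps$ and the limit $X$. What remains is a finite sum, measurable in $\omega$ and continuous in the path.

Hence \eqref{prelimit} gives $\E[1\wedge|\Xi(X,\Lambda)-I^\delta(X)|]\le e(\delta)$. Put $S:=\|X\|$, and $Z:=\ff(X)$ on $\{S>0\}$. On $\{S=0\}$ let $Z(s)$ be a predictable minimizer of $a(s,\cdot)$ over $K$, which exists by measurable selection. Letting $\delta\downarrow0$, we obtain for all $t$ and all $\varphi\in C(K)$
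\begin{equation}\label{limit}
\varphi(Z(t))S(t)=\varphi(z_0)\|\xx\|+\int_0^t\one_{\{S>0\}}\varphi(Z)\,\dd U^Z+\int_0^t\bmu(s,\varphi)\,\dd\Lambda(s).
\end{equation}
With $\varphi\equiv1$ this shows that $S$ is a semimartingale. Since $\dd\Lambda$ is carried by $\{S=0\}$, it also shows that $L^S=\Lambda$. Then \eqref{limit} is \eqref{split2}.

Finally, \eqref{occ} gives $\E\int_0^t(1-\chi_\delta(\|\widehat X^\eps\|))\min_za(s,z)\,\dd s\le3c\delta$ for $\eps\le\delta$. Let $\eps\downarrow0$ and then $\delta\downarrow0$. We find $a(s,Z(s))=0$ for almost every $s$ in $\{S=0\}$, and by (B2) also $b(s,Z(s))=0$ there. So $\int_0^\cdot\one_{\{S=0\}}\dd U^Z=0$ and $S=U^Z+\Lambda$. By \textsc{Skorokhod}'s lemma, $S$ is the reflection of $U^Z$.

The statement about omitting one of (B1)--(B3) is proved in Examples \ref{ex:drift}--\ref{ex:cont}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:U}:} Let $\one^*$ denote the indicator of the union of the proper excursions. The implication (i)$\Rightarrow$(ii) is trivial.

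\smallskip\noindent
$\bullet$ (ii)$\Rightarrow$(iii). Let $\bmu$ be constant, and choose $A$ with $p:=\bmu(A)\in(0,1)$. Suppose $k\not\equiv0$ is null. For $|\theta|\,\|k\|_\infty\le\min(p,1-p)$, apply Lemma \ref{lm:label} to
\[
\kappa(t):=\bmu+\theta\,k(t)\,\big(\bmu(\cdot\,|A)-\bmu(\cdot\,|A^c)\big).
\]
Since $\ell^k\equiv0$, the resulting process satisfies \eqref{split2}. On the proper excursions $\PP(Z(t)\in A\,|\,\cG(\infty))=p+\theta k(t)$. Different values of $\theta$ therefore give solutions with different conditional laws.

\smallskip\noindent
$\bullet$ (iii)$\Rightarrow$(i). Let $X$ be any solution, $\varphi$ a bounded Borel function, and $H$ a bounded $\FF$-predictable process. Put
\[
m:=H(g)\,\big(\varphi(Z)-\bmu(g,\varphi)\big)\,\one^* .
\]
By \eqref{split2} and Lemma \ref{lm:bal}(c), applied in $\FF$, we have $\ell^m\equiv0$.

For rational $q$, the variable $\E[m(q)|\cG(\infty)]$ is $\cG(q)$-measurable by \eqref{imm}. The event that two rationals lie in the same excursion belongs to $\cG(\infty)$. So, almost surely, these variables agree at all rationals of the same excursion. They define a $\GG$-adapted process $k\in\cK$ which vanishes off the proper excursions.

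Partitioning according to a rational in the excursion of $\rho_j^\eps$ gives $\E[m(\rho_j^\eps)|\cG(\infty)]=k(\rho_j^\eps)$. Hence, for each $n$,
\[
\E\Big[|\Sigma_t^\eps(k)|\,\one_{\{\Sigma_t^\eps(1)\le n\}}\Big]\le\E\Big[|\Sigma_t^\eps(m)|\,\one_{\{\Sigma_t^\eps(1)\le n\}}\Big]\longrightarrow0
\]
by Lemma \ref{lm:bal}(a) and bounded convergence. Since $\Sigma^\eps_t(1)\to L^S(t)$, it follows that $k$ is null. By rigidity $k\equiv0$.

Now take rationals $t_1<\dots<t_n$ and bounded Borel $\varphi_1,\dots,\varphi_n$. Choose $\varphi=\varphi_n$ and $H(s)=\one_{\{s>t_{n-1}\}}\prod_{i<n}\varphi_i(Z(t_i))$, with $H\equiv1$ if $n=1$. On the $\cG(\infty)$-event that the $t_i$ lie in distinct proper excursions we have $g(t_n)>t_{n-1}$. On this event, $k(t_n)=0$ reads
\[
\E\Big[\prod_{i\le n}\varphi_i(Z(t_i))\,\Big|\,\cG(\infty)\Big]=\bmu(g(t_n),\varphi_n)\ \E\Big[\prod_{i<n}\varphi_i(Z(t_i))\,\Big|\,\cG(\infty)\Big].
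\]
By induction, $X$ has the conditional law described in Theorem \ref{thm:E}(A).

\smallskip\noindent
$\bullet$ (iii)$\Leftrightarrow$(iv). Let $S$ be rigid and $k\in\cK$. By Lemma \ref{lm:bal}(b) and the predictable \textsc{Radon-Nikod\'ym} theorem, $\ell^k=\int_0^\cdot h\,\dd L^S$ for a bounded predictable $h$. By Lemma \ref{lm:bal}(c) the process $(k-h(g))\one^*$ is null, which gives (R1). If $h$ is as in (R2), then $h(g)\one^*$ is null, which gives (R2).

Conversely, assume (iv) and let $k$ be null. Then $k=h(g)\one^*$ by (R1), and $\int_0^\cdot h\,\dd L^S=\ell^k=0$. So $k\equiv0$ by (R2). \qed

\section{Markovian Drivers and the Associated Martingale Problems}\label{sec:MP}

\subsection{Rigid Drivers}

\begin{prop}\label{prop:markov}
{\bf Rigidity of Markov Processes:} Suppose that $\cG(\infty)$ is generated by $\cG(0)$ and $S$, up to null sets. Suppose that for each $\delta>0$ there is a law $\QQ^\delta$ which, on $\{\rho_j^\delta<\infty\}$ and for every $j$, is the conditional law of $S(\rho_j^\delta+\cdot)$ given $\cG(\rho_j^\delta-)$. Let $p(\delta,\eta)$ be the $\QQ^\delta$-probability of reaching $\eta$ before $0$. Consider the statements

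{\rm(a)} $S$ is rigid;

{\rm(b)} $\PP(L^S(\infty)>0)>0$;

{\rm(c)} $p(\delta,\eta)=O(\delta)$ as $\delta\downarrow0$, for every $\eta>0$.

\noindent
Then {\rm(b)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(a)}. If $S$ has a proper excursion with positive probability, all three are equivalent.
\end{prop}

\begin{proof}
Let $T$ be a bounded stopping time with $S(\cdot\wedge T)\in\mathcal H^1$; there are such times increasing to infinity. For $k\in\cK$ put
\[
n_\delta(k):=\E\sum_{j:\,\rho_j^\delta<\infty}k(\rho_j^\delta)\,\one_{\{g(\rho_j^\delta)\le T\}} .
\]
The $j$th summand is $\cG(\rho_j^\delta-)$-measurable, because $k\one_{\{g\le T\}}\in\cK$ is predictable. The sum differs from $\Sigma_T^\delta(k)/\delta$ by at most one term. A proper excursion that reaches $\eta$ has reached every $\delta<\eta$ before. So Lemma \ref{lm:bal}(a) and the Markov property give
\begin{equation}\label{nd}
\lim_{\delta\downarrow0}\delta\,n_\delta(k)=\E\,\ell^k(T),\qquad n_\eta(k)=p(\delta,\eta)\,n_\delta(k)\quad\text{for }\delta<\eta .
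\end{equation}

Under (b), choose $T$ with $\E L^S(T)>0$ and take $k=1$. Then $p(\delta,\eta)/\delta\to n_\eta(1)/\E L^S(T)<\infty$, which is (c). If (b) fails then $\one^*$ is null, so (a) fails whenever proper excursions occur.

It remains to deduce (a) from (c). Let $k$ be null and let $H$ be bounded and predictable. Then $H(g)k$ is null, so \eqref{nd} and (c) give $n_\eta(H(g)k)=0$ for all $\eta$. By the Markov property at $\rho_j^\eta$, for every bounded measurable $F$ on path space,
\begin{equation}\label{orth}
\E\sum_{j:\,\rho_j^\eta<\infty}\big(H(g)k\big)(\rho_j^\eta)\,\one_{\{g(\rho_j^\eta)\le T\}}\,F\big(S(\rho_j^\eta+\cdot)\big)=0 .
\end{equation}

Fix $\eps>0$. Consider the pairs $(\omega,j)$ with $\rho_j^\eps<\infty$ and $g(\rho_j^\eps)\le T$, under the product of $\PP$ and counting measure. This is a finite measure space. Each pair singles out an excursion, with a left endpoint $g$ and a value of $k$. For $\eta<\eps$, let $e_\eta$ be the whole future path of $S$ from the moment this excursion first reaches $\eta$. Multiply $F$ in \eqref{orth} by the indicator of reaching $\eps$ before $0$. We find that $k$ is orthogonal to every product $H(g)F(e_\eta)$.

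These products are stable under multiplication, since $e_{\eta'}$ is a function of $e_\eta$ for $\eta<\eta'$. The $\sigma$-algebra they generate contains $\cG(0)$. It also makes $g$, $S(\cdot\wedge g)$ and $S(g+\cdot)=\lim_{\eta\downarrow0}e_\eta$ measurable, hence $S$ and $j$ as well. So $k$ is measurable for its completion, and must vanish almost everywhere. As $\eps$ and $T$ are arbitrary, $k\equiv0$.
\end{proof}

Rigidity is unaffected by an equivalent change of measure. It also survives time-changes.

\begin{prop}\label{prop:tc}
Let $R$ be rigid in a filtration $\mathbb H$. Let $A$ be a continuous nondecreasing family of finite $\mathbb H$-stopping times with $A(0)=0$. If $S=R(A(\cdot))$ is $\GG$-adapted and $\cG(t)\subseteq\mathcal H(A(t))$ for all $t$, then $S$ is rigid in $\GG$.
\end{prop}

\begin{proof}
Let $k$ be null for $S$, and fix $t_0$. Each proper excursion of $R$ starting before $A(t_0)$ corresponds to one excursion of $S$. Give $k'$ the value of $k$ on it, and put $k'=0$ elsewhere. Write $g'$ for the last zero of $R$. For rational $q<t_0$ we have $k'(u)=k(q)$ on the $\mathcal H(u)$-event $\{g'(u)<A(q)\le u\}$, and $k'(u)=0$ off the union of these events. So $k'$ is $\mathbb H$-adapted. Each sum $\Sigma_u^\eps(k')$ differs by at most one term from some $\Sigma_t^\eps(k)$ with $t\le t_0$. By Lemma \ref{lm:bal}(a), $k'$ is null. Hence $k'\equiv0$, and $k$ vanishes on $[0,t_0]$.
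\end{proof}

Take for $R$ a reflecting Brownian motion, with independent information included in $\mathcal H(0)$. Then Theorem \ref{thm:U} gives uniqueness, for every spinning measure, when the driver is a pure or an \textsc{Ocone} martingale in its own filtration.

\subsection{Well-Posedness}

In this subsection $b:[0,\infty)\to\R$ and $\sigma:[0,\infty)\to\R\setminus\{0\}$ are Borel functions, and $\bmu$ is constant. The local submartingale problem of [IKPY, subsection 6.1], which we call the {\it radial problem}, is the martingale formulation of
\begin{equation}\label{radial}
S=r+\int_0^\cdot\one_{\{S>0\}}\big(b(S)\,\dd t+\sigma(S)\,\dd W\big)+L^S,\qquad S\ge0,\qquad\mathrm{Leb}\{S=0\}=0 .
\end{equation}
We call their local martingale problem for $(\sigma,b,\bmu)$ the {\it planar problem}. By Proposition 6.1 and Section 3 of [IKPY], together with Lemma \ref{lm:bal}, its solutions are exactly the laws of ray processes satisfying \eqref{radial} and \eqref{split}. A problem is {\it well-posed} if it has exactly one solution from each starting point.

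\begin{thm}\label{thm:conj}
{\bf The Well-Posedness Conjecture:} Suppose the radial problem is well-posed, with solutions $\QQ^r$, and let $\bmu$ be any probability measure on $\mathfrak S$. The planar problem is well-posed if and only if
\begin{equation}\label{pos}
\QQ^0\big(L^S(\infty)>0\big)>0 .
\end{equation}
Condition \eqref{pos} is equivalent to statement {\rm(c)} of Proposition \ref{prop:markov}. It fails for $\sigma\equiv1$ and $b(r)=\frac{d-1}{2r}\one_{\{r>0\}}$ with $d>1$, although the radial problem is then well-posed. So the conjecture of {\rm[IKPY]} is false.
\end{thm}

\begin{proof}
Theorem \ref{thm:E}(A) gives a solution of the planar problem from every point. Let $X$ be any solution. By well-posedness of the radial problem, the conditional law of $S(T+\cdot)$ given the past of $X$ at a stopping time $T$ is $\QQ^{S(T)}$ on $\{T<\infty\}$; see Lemma 9.2 of [IKPY] and its proof.

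Let $\GG$ be the augmented filtration of $S$. At deterministic times, the last property shows that the filtration of $X$ satisfies \eqref{imm}. At the times $\rho_j^\delta$, it gives the hypothesis of Proposition \ref{prop:markov}. Under $\QQ^0$ there are proper excursions, because $\mathrm{Leb}\{S=0\}=0$. So \eqref{pos} is equivalent to (c).

If (c) holds, then $S$ is rigid under every $\QQ^r$, and Theorem \ref{thm:U} determines the law of $X$. If \eqref{pos} fails, both sides of \eqref{split} vanish for any ray process started at the origin with radial law $\QQ^0$. Then $X=zS$ is a solution for each fixed $z\in\mathfrak S$, and these solutions have different laws.

For the stated coefficients, any solution of \eqref{radial} satisfies $\dd(S^2)=d\,\dd t+2S\,\dd W$. So $S$ is the \textsc{Bessel} process of dimension $d$. Conversely, for $d>1$ this process solves \eqref{radial} with $L^S\equiv0$; see \textsc{Revuz \& Yor} (1999), Section XI.1.
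\end{proof}

The vanishing of the \textsc{Bessel} local time is noted in Example 10.5 of [IKPY], but its bearing on the conjecture is not.

\section{Angular Dependence}\label{sec:AD}

We now let the coefficients depend on time, position and local time.

\begin{thm}\label{thm:AD}
{\bf \textsc{Walsh} Diffusions with Measurable Spinning Measures:} Let $\sigma(t,r,z,l)$ and $b(t,r,z,l)$ be bounded Borel functions of $t,r,l\ge0$ and $z\in\mathfrak S$. Suppose $\sigma$ is bounded below by a positive constant and is Lipschitz in $(t,r,l)$, uniformly in $z$. Let $\bmu(t,l,\dd z)$ be a Borel probability kernel such that
\[
h(t,l):=\int\frac{\bmu(t,l,\dd z)}{\sigma(t,0,z,l)}
\]
is Lipschitz in $l$, uniformly in $t$. Then from every starting point there is a ray process $X=ZS$, unique in distribution, which satisfies $\mathrm{Leb}\{S=0\}=0$ and, with $L=L^S$ and a Brownian motion $W$,
\begin{equation}\label{SDE}
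\dd S=\sigma(t,S,Z,L)\,\dd W+b(t,S,Z,L)\,\dd t+\dd L,\qquad \dd L^{R^A}=\bmu(t,L,A)\,\dd L\quad\text{for all Borel }A.
\end{equation}
\end{thm}

The coefficients of \textsc{Martinez \& Ohavi} (2025) satisfy these assumptions. If $\sigma(t,0,z,l)$ depends only on $t$, every Borel kernel $\bmu$ is allowed. The proof uses the classical \textsc{Lamperti} change of scale along each ray.

\begin{lm}\label{lm:ito}
Let $X=ZS$ be a ray process satisfying \eqref{split} for a predictable kernel $\bmu(t)$. Suppose $\dd S=\alpha\,\dd W+\beta\,\dd t+\dd L^S$ with $\alpha$, $1/\alpha$ and $\beta$ bounded. Let $\Lambda$ be continuous, adapted and constant on each excursion. Let $F(t,r,z,l)$ be Borel and vanish at $r=0$, with $F_r$ bounded and locally Lipschitz in $(t,r,l)$, uniformly in $z$. Then for Borel $A$,
\[
\dd\big(\one_A(Z)F(t,S,Z,\Lambda)\big)=\one_A(Z)\one_{\{S>0\}}\Big(F_r\,\dd S+\big(F_t+\tfrac12\alpha^2F_{rr}\big)\dd t\Big)+\int_AF_r(t,0,z,\Lambda)\,\bmu(t,\dd z)\,\dd L^S .
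\]
Here $F_t$ and $F_{rr}$ are defined as upper limits of difference quotients.
\end{lm}

\begin{proof}
From $\rho_j^\eps$ until the next zero, $Z$ and $\Lambda$ are constant, and $F$ has locally bounded weak derivatives $F_t$ and $F_{rr}$. Conditionally on the past at $\rho_j^\eps$, the \textsc{It\^o} formula for such functions applies (\textsc{Krylov} (1980), Theorem 2.10.1). The same is true before the first zero. Sum these identities as in Lemma \ref{lm:bal} and let $\eps\downarrow0$. The integrals converge to the first term above.

The boundary terms add up to
\[
\eps\sum_{\rho_j^\eps\le t}\one_A(Z(\rho_j^\eps))\,F_r\big(\rho_j^\eps,0,Z(\rho_j^\eps),\Lambda(\rho_j^\eps)\big)+O\big(\eps\,\Sigma_t^\eps(1)\big).
\]
Using partitions of unity in $(t,l)$, approximate $\one_A(z)F_r(t,0,z,l)$ locally uniformly by finite sums of products $\theta(t,l)\varphi(z)$, with $\theta$ continuous and $\varphi$ bounded Borel. For such a product the sum converges to $\int_0^t\theta(s,\Lambda(s))\,\dd\ell^{\varphi(Z)}(s)$ by Lemma \ref{lm:bal}(a). Now use \eqref{split2}.
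\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:AD}:} Put $F(t,r,z,l):=\int_0^r\dd u/\sigma(t,u,z,l)$, and let $G$ be its inverse in $r$. Both functions satisfy the assumptions of Lemma \ref{lm:ito}. Their $t$-derivatives are $O(r)$ and their second $r$-derivatives are bounded. For any continuous nondecreasing $L'$, the equation
\begin{equation}\label{ode}
\Lambda(t)=\int_0^t\frac{\dd L'(s)}{h(s,\Lambda(s))}
\end{equation}
has a unique solution, adapted to $L'$, by \textsc{Picard} iteration. Define
\[
\bmu'(t,\dd z):=\frac{\bmu(t,\Lambda(t),\dd z)}{h(t,\Lambda(t))\,\sigma(t,0,z,\Lambda(t))}\,.
\]

\smallskip\noindent
$\bullet$ {\it Uniqueness.} Let $X$ solve \eqref{SDE}, and put $S':=F(t,S,Z,L)$, $L':=L^{S'}$ and $X':=ZS'$. Lemma \ref{lm:ito} gives
\[
\dd S'=\dd W+\beta\,\dd t+\dd L',\qquad \dd L'=h(t,L)\,\dd L,
\]
where $\beta$ is a fixed Borel function of $(t,S,Z,L)$ with $|\beta|\le c(1+S')$. Thus $L$ is the solution $\Lambda$ of \eqref{ode}. The lemma also shows that $X'$ satisfies \eqref{split} with $\bmu'$, which is a predictable functional of $S'$. Moreover $X$ and $\beta$ are non-anticipating functionals of $X'$.

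By \textsc{Gronwall}'s inequality, $S'(t)\le c_T(1+\max_{s\le t}|W(s)|)$ on $[0,T]$. So the \textsc{Girsanov} exponential which removes $\beta$ is a martingale, by the argument of Corollary 3.5.16 in \textsc{Karatzas \& Shreve} (1991). On the canonical space, the new measures for different horizons are consistent and define one law. Under it, $S'$ is the reflection of a Brownian motion of the filtration of $X'$, so \eqref{imm} holds with $\GG$ generated by $S'$. Proposition \ref{prop:markov} and Theorem \ref{thm:U} determine the new law of $X'$. The density is a fixed functional of $X'$, so the original law of $X$ is determined as well.

\smallskip\noindent
$\bullet$ {\it Existence.} Let $S'$ be a reflecting Brownian motion started at $F(0,\|\xx\|,z_0,0)$, with local time $L'$. Define $\Lambda$ and $\bmu'$ as above. Theorem \ref{thm:E}(A) gives $X'=ZS'$ with spinning measure $\bmu'$. Put $S:=G(t,S',Z,\Lambda)$ and $X:=ZS$. Since $G_r=\sigma(t,G,z,l)$, Lemma \ref{lm:ito} gives $L^S=\Lambda$. It also gives \eqref{SDE}, except that $b$ is replaced by a drift bounded by $c(1+S')$. A \textsc{Girsanov} change of measure, justified as before, turns this drift into $b$. \qed

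\section{Examples}\label{sec:ex}

In all the examples $\xx=\mathbf 0$ and $W$ is a standard Brownian motion. In the first two, $K=\{z_+,z_-\}$ with $z_\pm=(\pm1,0)'$, and $J:=X_1$ for a supposed solution $X$. There $\langle S\rangle(t)=t$, so $\mathrm{Leb}\{J=0\}=0$ by \eqref{LT}.

\begin{example}\label{ex:drift}
{\bf Singular Drifts:} Write $|W|=B+\lambda$, with $B$ a Brownian motion and $\lambda=L^{|W|}$. Let $\bmu$ be uniform on $K$. For a fixed $\theta\in[-1,1]$ take
\[
U(\cdot\,;z_+)=B+\theta\lambda,\qquad U(\cdot\,;z_-)=-B-\lambda .
\]
Only (B2) fails. By \eqref{HS}, $J=B+\int_0^\cdot(\theta\one_{\{J>0\}}+\one_{\{J<0\}})\,\dd\lambda$. Hence
\[
D:=|W|-J=\int_0^\cdot\big((1-\theta)\one_{\{J>0\}}+\one_{\{J=0\}}\big)\,\dd\lambda\ \ge0 .
\]
On the support of $\dd\lambda$ we have $J=-D\le0$, so $\dd D=\one_{\{D=0\}}\dd\lambda$. Then $D^2=2\int_0^\cdot D\,\dd D=0$. This forces $\lambda\equiv0$, which is absurd. So there is no solution.

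For $\theta=1$ the drivers are $\pm|W|$. For $\theta=-1$ they have the same drift, so not even a singular drift common to all rays can be allowed in case (B).
\end{example}

\begin{example}\label{ex:spin}
{\bf An Irregular Spinning Measure:} Take $U(\cdot\,;z_\pm)=\pm W$. Let $\bmu(t)$ be the point mass at $z_+$ when $W(t)=0$, and the uniform measure otherwise. Only (B3) fails. By \eqref{HS},
\[
D:=J-W=\int_0^\cdot\one_{\{W=0\}}\,\dd L^S .
\]
The measure $\dd D$ is carried by $\{W=0=J\}\subseteq\{D=0\}$, so $D\equiv0$ as before. But then $S=|W|$ and $D=L^{|W|}\not\equiv0$. So there is no solution.
\end{example}

\begin{example}\label{ex:cont}
{\bf Discontinuity in the Direction:} Let $K$ consist of distinct points $z_n$, $n\ge1$, and their limit $z_\infty$. Take
\[
\bmu(\{z_n\})=2^{-n},\qquad U(t;z_n)=2^{-n}W(t)+t,\qquad U(t;z_\infty)=W(t).
\]
Only (B1) fails. Suppose $X$ is a solution. Put $R_n:=R^{\{z_n\}}$ and $s_n(r):=\frac12\,4^{-n}(1-e^{-2\cdot4^nr})$. By \eqref{split2} and \textsc{It\^o}'s rule, $s_n(R_n)-2^{-n}L^S$ is a local martingale. Hence $\E L^S(\infty)\le2^{-n-1}$ for every $n$, and $L^S\equiv0$. Now each $s_n(R_n)$, and also $R^{\{z_\infty\}}$, is a nonnegative local martingale started at zero. So $S\equiv0$. This is impossible, because $\langle S\rangle=\int_0^\cdot a(t,Z(t))\,\dd t$ is strictly increasing.
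\end{example}

\begin{example}
{\bf A Martingale Driver that Is Not Rigid:} Let $\dd Y=(1+\one_{\{Y>0\}})\,\dd W$ with $Y(0)=0$. Take $U=\int_0^\cdot\mathrm{sgn}(Y)\,\dd Y$, with $\mathrm{sgn}(0)=0$, so that $S=|Y|$. The sign of $Y$ can be read from $\dd\langle S\rangle/\dd t$. Hence $k=\mathrm{sgn}(Y)$ is adapted to the filtration of $S$. It is null, since $kS=Y=\int_0^\cdot k\,\dd S$. By Theorem \ref{thm:U}, uniqueness in distribution fails for every constant $\bmu$ other than a point mass. Here $L^S\not\equiv0$, so the Markov hypothesis in Proposition \ref{prop:markov} cannot be omitted.
\end{example}

\section*{Bibliography}
\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\textsc{Barlow, M.T., \'Emery, M., Knight, F.B., Song, S. \& Yor, M.} (1998) Autour d'un th\'eor\`eme de Tsirelson sur des filtrations browniennes et non browniennes. {\it Lecture Notes in Mathematics} {\bf 1686}, 264--305.

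\textsc{Barlow, M.T., Pitman, J.W. \& Yor, M.} (1989) On Walsh's Brownian motions. {\it Lecture Notes in Mathematics} {\bf 1372}, 275--293.

\textsc{Bayraktar, E., Zhang, J. \& Zhang, X.} (2025) Walsh spider diffusions as time changed multi-parameter processes. arXiv:2204.07101.

\textsc{Bouhadou, S. \& Ouknine, Y.} (2013) On the time inhomogeneous skew Brownian motion. arXiv:1204.0718.

\textsc{Hajri, H. \& Raimond, O.} (2016) Stochastic flows and an interface SDE on metric graphs. {\it Stochastic Processes and their Applications} {\bf 126}, 33--65.

\textsc{Harrison, J.M. \& Shepp, L.A.} (1981) On skew Brownian motion. {\it Annals of Probability} {\bf 9}, 309--313.

\textsc{Ichiba, T. \& Karatzas, I.} (2014) Skew-unfolding the Skorokhod reflection of a continuous semimartingale. arXiv:1404.4662.

[IKPY] \textsc{Ichiba, T., Karatzas, I., Prokaj, V. \& Yan, M.} (2018) Stochastic integral equations for Walsh semimartingales. {\it Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} {\bf 54}, 726--756. Numbering refers to arXiv:1505.02504, version of October 19, 2015.

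\textsc{Jacod, J. \& M\'emin, J.} (1981) Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. {\it Lecture Notes in Mathematics} {\bf 850}, 529--546.

\textsc{Karatzas, I. \& Shreve, S.E.} (1991) {\it Brownian Motion and Stochastic Calculus.} Second edition, Springer.

\textsc{Karatzas, I. \& Yan, M.} (2019) Semimartingales on rays, Walsh diffusions, and related problems of control and stopping. {\it Stochastic Processes and their Applications} {\bf 129}, 1921--1963.

\textsc{Krylov, N.V.} (1980) {\it Controlled Diffusion Processes.} Springer.

\textsc{Martinez, M. \& Ohavi, I.} (2025) Martingale problem for a Walsh spider process with spinning measure selected from its own local time. arXiv:2310.19354.

\textsc{Prokaj, V.} (2009) Unfolding the Skorokhod reflection of a semimartingale. {\it Statistics and Probability Letters} {\bf 79}, 534--536.

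\textsc{Revuz, D. \& Yor, M.} (1999) {\it Continuous Martingales and Brownian Motion.} Third edition, Springer.

\textsc{Touhami, W.} (2026) Sticky Walsh diffusions with general spinning measures. arXiv:2611.38737.

\textsc{Walsh, J.B.} (1978) A diffusion with a discontinuous local time. {\it Ast\'erisque} {\bf 52--53}, 37--45.

\textsc{Weinryb, S.} (1983) \'Etude d'une \'equation diff\'erentielle stochastique avec temps local. {\it Lecture Notes in Mathematics} {\bf 986}, 72--77.

\end{document}
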